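\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Infinity-harmonic maps and transverse measures]{Uniqueness of Infinity-Harmonic Maps and Non-uniqueness of their Transverse Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $p$-harmonic maps from a closed manifold to the circle, in a fixed homotopy class, converge as $p\to\infty$ if the manifold is negatively curved or has dimension at most three. This proves the uniqueness conjecture of Daskalopoulos and Uhlenbeck for $\infty$-harmonic maps on hyperbolic manifolds of every dimension. Their companion conjecture for the dual least gradient map is false: on a hyperbolic surface of genus two, different subsequences can give non-homologous transverse measures.
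\end{abstract}
\maketitle

\section{Introduction}

Thurston \cite{Th} compared two hyperbolic surfaces by the smallest Lipschitz constant of a map between them, and found that this constant is governed by a geodesic lamination. Daskalopoulos and Uhlenbeck \cite{DU} gave an analytic account of this phenomenon for maps to the circle. Fix a closed connected Riemannian manifold $M$ and a nonzero class $\rho\in H^1(M,\R)$. Let $u_p$ minimize $\int_M|du|^p*1$ among $\rho$-equivariant functions on the universal cover, normalized to vanish at a base point. For integral $\rho$ this is the $p$-harmonic map $M\to S^1$ in the class $\rho$.

As $p\to\infty$, subsequences of $u_p$ converge to best Lipschitz maps $u$, which are called \emph{$\infty$-harmonic} in \cite{DU}. The main theorems of that paper say that, for hyperbolic $M$, the set $\lambda_u$ of maximum stretch is a geodesic lamination, and that on a surface the closed forms
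\begin{equation}\label{dual}
dv_q=\frac{|du_p|^{p-2}*du_p}{\int_M|du_p|^p*1},\qquad \frac1p+\frac1q=1,
\end{equation}
converge along subsequences to a transverse measure $dv$ on $\lambda_u$, with $v$ of least gradient. Conjectures 9.2 and 9.3 of \cite{DU} predict that $u$ and $v$ do not depend on the subsequence. We prove the first and disprove the second.

The limiting equation cannot decide the first question, because on a closed manifold its solutions need not be unique up to constants. Tran and Yu \cite{TY} give an example of this for the related approximation of Evans \cite{Ev} on tori. They identify the maximum set of every subsequential limit with the Aubry set when the Mather quotient has zero length, which by \cite{FFR} holds in dimensions at most three. Convergence of the whole sequence is their Open Problem 1. For $p$-harmonic maps we show:

\begin{theorem}\label{main1}
Let $M$ be a closed connected smooth Riemannian manifold. Assume that
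\begin{itemize}
\item[(a)] the geodesic flow is Anosov (for example, $M$ is negatively curved), or
\item[(b)] $\dim M\le3$.
\end{itemize}
Then for every $\rho\neq0$ the whole family $u_p$ converges uniformly as $p\to\infty$. Thus the $\infty$-harmonic map $u$ is unique up to a constant. Moreover $\lambda_u$ is the intersection of the maximum stretch sets of all best Lipschitz maps in the class $\rho$.
\end{theorem}

This follows from Proposition~\ref{limit} and Theorems~\ref{unique} and~\ref{canonical}. The proof also characterizes $u$ without reference to $p$. For hyperbolic $M$, the last assertion identifies $\lambda_u$ with the canonical lamination of Gu\'eritaud and Kassel \cite{GK}. In case (b) it is the Riemannian counterpart of the theorem of Tran and Yu.

Next we consider the dual problem. Let $\alpha_q\in H^1(M,\R)$ be the class of $dv_q$. Backus conjectured that $\alpha_q$ converges \cite[Conjecture 1.7]{Ba1}. According to \cite[Theorem 1.7]{Ba2}, forthcoming work of Daskalopoulos and Uhlenbeck shows that the limiting measure is unique on a hyperbolic surface if the canonical lamination has only closed leaves. Some such restriction is necessary.

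\begin{theorem}\label{main2}
There are a closed hyperbolic surface $M$ of genus two and a homotopy class of maps $M\to S^1$ for which $\alpha_q$ has no limit as $q\to1$. In particular, two subsequences of $v_q$ converge to least gradient maps whose transverse measures on $\lambda_u$ are not homologous.
\end{theorem}

This is proved in Section~\ref{sec:dual}. It also shows that the limiting class is not determined by $\rho$, contrary to a remark following \cite[Conjecture 9.3]{DU}. Finally, if (a) and (b) are dropped, no finite amount of smoothness gives uniqueness in all dimensions.

\begin{theorem}\label{main3}
For every $k\ge1$ there are a $C^k$ metric on $\T^{k+3}$ and a homotopy class of maps to $S^1$ for which $u_p$ does not converge.
\end{theorem}

We do not settle the case of arbitrary $C^\infty$ metrics in dimension at least four. The paper is organized as follows.
\begin{itemize}
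\item Section~\ref{sec:limits}: \emph{Limits of $p$-harmonic maps.} We isolate a minimizing property along level sets.
\item Section~\ref{sec:cal}: \emph{Calibrated geodesics.} We find complete geodesics in level sets of the difference of two limits.
\item Section~\ref{sec:sard}: \emph{Two theorems of Sard type.} Few levels contain such geodesics. Only here are (a) and (b) needed.
\item Section~\ref{sec:unique}: \emph{Uniqueness of the $\infty$-harmonic map.}
\item Section~\ref{sec:dual}: \emph{Oscillation of the transverse measure.} Two components of a lamination take turns carrying more of the energy.
\item Section~\ref{sec:rough}: \emph{Metrics of finite smoothness.} We prove Theorem~\ref{main3}.
\item Section~\ref{sec:open}: \emph{Open problems.}
\end{itemize}

\section{Limits of $p$-harmonic maps}\label{sec:limits}

In this section $M$ is any closed connected smooth Riemannian manifold. Let $\Lip_\rho$ be the set of Lipschitz functions $f:\tilde M\to\R$ with $f(\gamma x)=f(x)+\rho(\gamma)$ for $\gamma\in\pi_1(M)$. The form $df$, the difference of two such functions, and the local Lipschitz constant
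\[
L_f(x)=\lim_{r\to0}\|df\|_{L^\infty(B_r(x))}
\]
all descend to $M$. The function $L_f$ is upper semicontinuous, and along a Lipschitz path $\sigma$ we have $|(f\circ\sigma)'|\le L_f(\sigma)|\sigma'|$ almost everywhere. Let $L>0$ be the infimum of $\max L_f$ over $\Lip_\rho$. We call $f$ best Lipschitz if $\max L_f=L$, and then write $\lambda_f=\{L_f=L\}$.

We use the following from \cite[Theorem 2.4, Lemma 2.7 and \S6.4]{DU}. Every sequence $p\to\infty$ has a subsequence along which $u_p$ converges uniformly to a best Lipschitz $u\in\Lip_\rho$, with $du_p\rightharpoonup du$ in $L^s$ for all finite $s$. Also $\|du_p\|_{L^p}\to L$.

\subsection{Minimizing along level sets}

\begin{definition}
A function $u\in\Lip_\rho$ is \emph{level minimizing} if, for every $f\in\Lip_\rho$ and every value $t$ of $u-f$,
\[
\max_{\{u-f=t\}}L_u\le\max_{\{u-f=t\}}L_f .
\]
\end{definition}

The next proof uses the band truncation of \cite[Lemma 3.1]{TY}.

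\begin{proposition}\label{limit}
Every $\infty$-harmonic map is level minimizing.
\end{proposition}

\begin{proof}
Let $u_p\to u$ along a sequence, put $h=u-f$, and let $c>\max_{\{h=t\}}L_f$. For some $\epsilon>0$ we have $L_f\le c$ on $\{|h-t|<3\epsilon\}$. Let $\chi$ be the nearest point projection of $\R$ onto $[t-2\epsilon,t+2\epsilon]$. The competitor $u_p-\chi(u_p-f)$ has differential $df$ on $U_p=\{|u_p-f-t|<2\epsilon\}$, and $du_p$ almost everywhere else. For large $p$,
\[
\{|h-t|<\epsilon\}\subset U_p\subset\{|h-t|<3\epsilon\}.
\]
Minimality of $u_p$ therefore gives
\[
\int_{\{|h-t|<\epsilon\}}|du_p|^p*1\le\int_{U_p}|df|^p*1\le c^p\vol M .
\]
By H\"older's inequality and weak lower semicontinuity, $|du|\le c$ almost everywhere on the open set $\{|h-t|<\epsilon\}$.
\end{proof}

\subsection{Comparison with cones}
We need one standard consequence of comparison with cones (cf.\ \cite{CEG}).

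\begin{lemma}\label{cones}
Let $u$ be level minimizing and let $r$ be less than the injectivity radius of $M$. For each $x\in\tilde M$ there are points $x^\pm$ with
\[
d(x,x^\pm)\le r,\qquad \pm\big(u(x^\pm)-u(x)\big)\ge rL_u(x),\qquad L_u(x^\pm)\ge L_u(x).
\]
\end{lemma}

\begin{proof}
Put $S(x)=r^{-1}\max_{\bar B_r(x)}(u-u(x))$. On $\bar B_r(x)$ let
\[
\psi=\big(u-u(x)-S(x)d(x,\cdot)\big)_+ .
\]
It vanishes at $x$ and on the boundary, and we extend it by zero to $M$. Testing with $f=u-\psi$ shows that $L_u\le S(x)$ on $\{\psi>0\}$. So along radial geodesics $\psi$ is nonincreasing wherever it is positive, whence $\psi=0$.

Thus $u\le u(x)+S(x)d(x,\cdot)$ on $\bar B_r(x)$ for every $x$. Since $S$ is continuous, $L_u(x)\le S(x)$. If $S(x)=0$, take $x^+=x$. Otherwise let $x^+$ maximize $u$ on $\bar B_r(x)$. There $u$ touches the cone, and approaching $x^+$ radially gives $L_u(x^+)\ge S(x)$. For $x^-$, argue with $-u$.
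\end{proof}

\section{Calibrated geodesics}\label{sec:cal}

In this section we fix $u,w\in\Lip_\rho$ and write
\[
h=u-w,\qquad z=\frac{u+w}2,\qquad m(t)=\max_{\{h=t\}}\max(L_u,L_w).
\]
The function $m$ is bounded and upper semicontinuous on $h(M)$. If $u$ and $w$ are both level minimizing, each is a competitor for the other, so
\begin{equation}\label{equal}
m(t)=\max_{\{h=t\}}L_u=\max_{\{h=t\}}L_w .
\end{equation}
We call $s$ a \emph{calibrated level} if $m(s)>0$ and $\{h=s\}$ contains a complete unit speed geodesic along which $u$ and $w$ increase at the rate $m(s)$.

\subsection{Local maxima}
The competitor below is modeled on the strict subsolutions of weak KAM theory \cite{FS}.

\begin{proposition}\label{locmax}
Suppose that $u$ is level minimizing, that $m$ has a local maximum at $s$, and that $c=m(s)=\max_{\{h=s\}}L_u>0$. Then $s$ is a calibrated level.
\end{proposition}

\begin{proof}
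Add a constant to $w$ so that $s=0$. For a large constant $K$,
\[
L_u,\,L_w\le c(1+Kh^2),
\]
with strict inequality where $h\ne0$. Let $d'$ be the distance on $\tilde M$ obtained by multiplying the length element by $1+Kh^2$. Then $u$, $w$ and $z$ are $c$-Lipschitz for $d'$.

Suppose $z(x)-z(y)=c\,d'(x,y)$. Along a $d'$-shortest path from $y$ to $x$, both $u$ and $w$ increase at the greatest possible rate. By strictness the path lies in $\{h=0\}$, so this rate is $c$ in the original metric. Since $L_u\le c$ near the path, it is a geodesic of the original metric. If there are such pairs at arbitrarily large distance, compactness of $M$ gives the required complete geodesic.

Otherwise, again by compactness, there are $r>0$ and $0<c_0<c$ such that $z(x)-z(y)\le c_0r$ whenever $d'(x,y)=r$. Let $c_0<c'<c$. Cutting a shortest path into pieces of length $r$ and a remainder, we get
\[
z(x)-z(y)\le c'd'(x,y)+(c-c')r\qquad\text{for all }x,y .
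\]
Hence $f(x)=\inf_y\big(z(y)+c'd'(x,y)\big)$ belongs to $\Lip_\rho$ and satisfies
\[
0\le z-f\le(c-c')r,\qquad L_f\le c'(1+Kh^2).
\]
Choose $x_0$ with $h(x_0)=0$ and $L_u(x_0)=c$. On the level set of $u-f=h/2+(z-f)$ through $x_0$ we have $|h|\le2(c-c')r$. There
\[
L_f\le c'\big(1+4Kr^2(c-c')^2\big),
\]
which is less than $c$ if $c'$ is close to $c$. This contradicts level minimality.
\end{proof}

\subsection{Points of increase}
The next argument plays the supersolution property of $u$ against the subsolution property of $w$, in the spirit of \cite{AS}.

\begin{proposition}\label{increase}
Let $u,w$ be level minimizing and let $s$ be an interior point of $h(M)$. Suppose that, for some $K,\delta>0$ and all $0<\tau<\delta$,
\[
m(s-\tau)<m(s),\qquad m(s+\tau)\le m(s)+K\tau .
\]
Then $s$ is a calibrated level.
\end{proposition}

\begin{proof}
Assume $s=0$ and put $c=m(0)>0$. Let
\[
X=\{x\in\tilde M: h(x)=0,\ L_u(x)=L_w(x)=c\}.
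\]
Since $u-z=h/2$, level minimality and \eqref{equal} give a point of $\{h=0\}$ where $L_z\ge c$. As $L_z\le(L_u+L_w)/2$, this point lies in $X$.

Choose $r$ so that $4Kr\le1$, $2r$ is less than the injectivity radius, and $|h|<\delta$ within distance $3r$ of $\{h=0\}$. Let $x\in X$. Let $x^-$ be any point as in Lemma~\ref{cones} for $u$, and $x^+$ any point as in that lemma for $w$. Then
\[
w(x^+)-u(x^-)\ge2cr .
\]
Also $m(h(x^\pm))\ge c$, which forces $h(x^\pm)\ge0$.

Let $\ell\le2r$ be the length of the segment $[x^-,x^+]$, and let $H\ge0$ be the maximum of $h$ on it. Along the segment $L_u,L_w\le c+KH$. Estimating $u$ from $x^-$ and $w$ from $x^+$, we find
\[
H\le u(x^-)-w(x^+)+(c+KH)\ell\le H/2-c(2r-\ell).
\]
Thus $H=0$, $\ell=2r$ and $h(x^\pm)=0$. It follows that $x$ is the midpoint of the segment, that $u$ and $w$ increase along it at the rate $c$, and that $x^\pm\in X$.

Repeat the argument at $x^+$, with $x$ as the point $(x^+)^-$. This prolongs the same geodesic by $r$. Continuing in both directions proves the proposition.
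\end{proof}

\section{Two theorems of Sard type}\label{sec:sard}

In this section we show that the levels produced above are rare. The results are analogous to the estimates for the Mather quotient in \cite{FFR}. Here, however, the rate $m(s)$ varies with the level, so $u$ and $w$ are not subsolutions of one equation for which all these geodesics are calibrated.

\subsection{Anosov geodesic flows}
We use a standard property of an Anosov flow $\phi_t$ (see \cite[\S1]{Bo}). There are $\epsilon_0,a,C>0$ such that, if $d(\phi_t\xi,\phi_t\eta)\le\epsilon_0$ for $0\le t\le k$, then $\phi_{k/2}\xi$ is within $Ce^{-ak}$ of the orbit of $\eta$.

\begin{theorem}\label{anosov}
Suppose the geodesic flow of $M$ is Anosov, and let $h:M\to\R$ be Lipschitz. The set $S$ of values $s$ for which $\{h=s\}$ contains a complete geodesic is compact and has measure zero.
\end{theorem}

\begin{proof}
Let $Y_s$ be the set of unit vectors whose geodesic lies in $\{h=s\}$. For a closed interval $J$, the set $Y_J=\bigcup_{s\in J}Y_s$ is compact and invariant. In particular $S$ is compact.

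Fix a finite open cover $\mathcal U$ of the unit tangent bundle, so fine that two vectors in the same member stay $\epsilon_0$-close for $0\le t\le1$. Put $\mathcal U_k=\bigvee_{i=0}^{k-1}\phi_{-i}\mathcal U$. If one member of $\mathcal U_k$ meets both $Y_s$ and $Y_{s'}$, then
\begin{equation}\label{close}
|s-s'|\le C'e^{-ak}.
\end{equation}
For a nonempty compact invariant set $Y$, let $N_k(Y)$ be the least number of members of $\mathcal U_k$ that cover $Y$. This is submultiplicative in $k$, so
\[
e(Y):=\lim_k\tfrac1k\log N_k(Y)=\inf_k\tfrac1k\log N_k(Y).
\]
It suffices to show that each of the sets
\[
S_j=\{s\in S: ja/2\le e(Y_s)<(j+1)a/2\},\qquad j=0,1,\dots,
\]
is null. Let $s\in S_j$. An open cover of $Y_s$ also covers $Y_J$ if $J$ is a small interval centered at $s$. By the formula with the infimum, we can therefore choose $J$ with $e(Y_J)<(j+1)a/2$.

Suppose $s_1,\dots,s_N\in S_j\cap J$ are more than $C'e^{-ak}$ apart. By \eqref{close}, no member of $\mathcal U_k$ meets two of the sets $Y_{s_i}$. So for large $k$,
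\[
Ne^{jak/2}\le\sum_iN_k(Y_{s_i})\le N_k(Y_J)\le e^{(j+1)ak/2}.
\]
Thus $S_j\cap J$ is covered by at most $e^{ak/2}$ intervals of length $2C'e^{-ak}$, and is null. Countably many such $J$ cover $S_j$.
\end{proof}

\subsection{Dimensions two and three}
Return to the notation of Section~\ref{sec:cal}. Call $t$ \emph{exceptional} if there are $K\ge0$, positive numbers $\delta_j\to0$, and calibrated levels $s_j$ such that
\[
|s_j-t|\le\delta_j,\qquad m(s_j+\tau)\le m(s_j)+K|\tau|\quad\text{for }|\tau|<\delta_j .
\]

\begin{theorem}\label{lowdim}
If $n=\dim M$ is $2$ or $3$, the exceptional values form a null set.
\end{theorem}

\begin{proof}
Since $\vol\{0<|dh|<\sigma\}\to0$ as $\sigma\to0$, there is a Borel function $\psi:[0,\infty)\to[1,\infty)$ such that $\psi(\sigma)\to\infty$ as $\sigma\to0^+$ and $\psi(|dh|)$ is integrable. Let $\nu$ be the image of the measure $\psi(|dh|)*1$ under $h$. We show that the distribution function of $\nu$ has no finite derivative at an exceptional value $t$. Suppose it has one. We write $s,\delta$ for $s_j,\delta_j$ and put $c=m(s)$. Constants below are independent of $j$.

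\emph{Step 1: a tube.} Let $\gamma$ be a geodesic showing that $s$ is calibrated. Fix a small $\ell>0$ with $16K\ell\le1$, and take Fermi coordinates $(\tau,\xi)\in[-2\ell,2\ell]\times\R^{n-1}$ along $\gamma$. The metric is Euclidean up to $O(|\xi|^2)$. Let $Q_R=\{|\tau|\le\ell,\ |\xi|\le R\}$, let $D_R$ be the convex hull of $Q_R$ and the points $(\pm2\ell,0)$, and put $H(R)=\max_{D_R}|h-s|$.

As long as $H(R)<\delta$, we have $L_u,L_w\le c+KH(R)$ on $D_R$. Join $(\tau,\xi)\in D_R$ to $(\pm2\ell,0)$ by coordinate segments. These have length at most $(2\ell\mp\tau)(1+CR^2)$. Since $u$ has slope $c$ on $\gamma$,
\begin{equation}\label{sandwich}
|u(\tau,\xi)-u(\tau,0)|\le4\ell KH(R)+CR^2,
\end{equation}
and the same holds for $w$. Hence $H(R)\le H(R)/2+2CR^2$. By continuity in $R$, there is a fixed $\kappa>0$ such that
\begin{equation}\label{quadratic}
H(R)\le CR^2<\delta\qquad\text{for }0\le R\le\kappa\sqrt\delta .
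\end{equation}
Let $Q=Q_{\kappa\sqrt\delta}$. Then $\vol Q$ is comparable to $\delta^{(n-1)/2}$, while
\begin{equation}\label{weight}
\int_Q\psi(|dh|)*1\le\nu([t-2\delta,t+2\delta])\le C\delta .
\end{equation}
For $n=2$ this is already a contradiction.

\emph{Step 2: $n=3$.} On $Q$ we have $u_\tau^2+|\nabla_\xi u|^2\le c^2+C\delta$. By \eqref{sandwich}, $\int_{-\ell}^\ell u_\tau\,d\tau\ge2\ell c-C\delta$. So for almost every $\xi$,
\[
\int_{-\ell}^\ell\big((u_\tau-c)^2+|\nabla_\xi u|^2\big)\,d\tau\le C\delta ,
\]
and likewise for $w$. Thus the mean of $|dh|^2$ over $Q$ is $O(\delta)$.

By \eqref{weight}, the mean of $\psi(|dh|)$ over $Q$ is bounded. Hence the proportion of $Q$ on which $0<|dh|<\sigma$ is small with $\sigma$, uniformly in $j$. The proportion on which $|dh|\ge\sigma$ is $O(\delta/\sigma^2)$. So the proportion on which $dh\ne0$ tends to zero, and by Cauchy--Schwarz the mean of $|dh|$ over $Q$ is $o(\sqrt\delta)$.

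Let $\bar h(\tau)$ be the mean of $h$ on the cross-section of $Q$ at $\tau$. By the Poincar\'e inequality on these discs, the mean of $|h-\bar h|$ over $Q$ is $o(\delta)$. For $0<\eta<1$, \eqref{quadratic} gives $|h-s|\le C\eta^2\delta$ on $Q_{\eta\kappa\sqrt\delta}$. Averaging over this thinner tube shows that the mean of $|\bar h-s|$ is at most $C\eta^2\delta+\eta^{-2}o(\delta)$. As $\eta$ is arbitrary, the mean of $|h-s|$ over $Q$ is $o(\delta)$.

Therefore an interval of length $o(\delta)$ centered at $s$ has $\nu$-measure at least $\frac12\vol Q\ge\delta/C$. Since $|s-t|\le\delta$, differentiability at $t$ says that its measure is $o(\delta)$. This is a contradiction.
\end{proof}

\section{Uniqueness of the $\infty$-harmonic map}\label{sec:unique}

In this section $M$ satisfies (a) or (b). The case of a circle is trivial, and we exclude it.

\begin{theorem}\label{unique}
Any two level minimizing functions in $\Lip_\rho$ differ by a constant.
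\end{theorem}

\begin{proof}
Suppose that $h=u-w$ is not constant, and let $I$ be the interior of $h(M)$. The function $m$ cannot vanish on an open interval $J\subset I$. Otherwise $h$ would be locally constant on $h^{-1}(J)$ and would take only countably many values there. So by \eqref{equal} and Proposition~\ref{locmax}, every local maximum point of $m$ in $I$ is a calibrated level.

We claim that there is a set $G\subset I$ of positive outer measure such that:
\begin{itemize}
\item[(i)] if $a<b$ are in $G$, the maximum of $m$ on $[a,b]$ is not attained in $(a,b)$;
\item[(ii)] no $t\in G$ is a calibrated level with $m(t+\tau)\le m(t)+O(|\tau|)$ as $\tau\to0$.
\end{itemize}
In case (a), Theorem~\ref{anosov} provides an interval without calibrated levels, and we take it for $G$.

In case (b), every value that is not exceptional satisfies (ii). Such a value $t\in I$ also has a number $\delta(t)>0$ with this property: no $s$ with $0<|s-t|<\delta(t)$ maximizes $m$ on the interval of radius $|s-t|$ about $s$. By Theorem~\ref{lowdim}, there are $\delta_0>0$ and an interval of length $\delta_0$ in which the non-exceptional values with $\delta(t)>\delta_0$ have positive outer measure. Let $G$ be this set. To check (i), take for $t$ the endpoint nearer to the supposed maximum point. The claim follows.

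Let $G_+$ be the set of $t\in G$ such that $m(a)\le m(t)$ for some $a\in G$ with $a<t$. Define $G_-$ in the same way with $a>t$. At most one point of $G$ lies in neither set. Exchanging $u$ and $w$ reverses the $t$-axis, so we may assume that $G_+$ has positive outer measure. Choose $t_0\in G_+$ so that $G'=G\cap(t_0,\infty)$ has positive outer measure, and choose $a\in G$ with $a<t_0$ and $m(a)\le m(t_0)$.

For $t\in G'$, property (i) shows that the maximum of $m$ on $[a,t]$ is attained only at $t$. In particular $m<m(t)$ on $[t_0,t)$. The nondecreasing function $\bar m(t)=\max_{[t_0,t]}m$ dominates $m$ and equals $m$ on $G'$. It has a finite derivative at some $t\in G'$, and there
\[
m(t+\tau)\le\bar m(t+\tau)\le m(t)+O(|\tau|).
\]
By Proposition~\ref{increase}, $t$ is a calibrated level. This contradicts (ii).
\end{proof}

By Proposition~\ref{limit}, all subsequential limits of the normalized maps $u_p$ coincide. Hence $u_p$ converges. It remains to identify the set of maximum stretch of the limit $u$.

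\begin{theorem}\label{canonical}
If $w\in\Lip_\rho$ is best Lipschitz, then $\lambda_u\subset\lambda_w$.
\end{theorem}

\begin{proof}
Let $h=u-w$. At each $s\in h(\lambda_u)$, the function $m$ attains its global maximum $L$. By Proposition~\ref{locmax}, $s$ is calibrated, and so it is also exceptional. By Theorem~\ref{anosov} or~\ref{lowdim}, $h(\lambda_u)$ is null.

By Lemma~\ref{cones}, each $x\in\lambda_u$ lies on a geodesic segment along which $u$ increases at the rate $L$. This segment is contained in $\lambda_u$. Its image under $h$ is connected and null, hence a point. So $w$ also increases at the rate $L$ along the segment, and $x\in\lambda_w$.
\end{proof}

\section{Oscillation of the transverse measure}\label{sec:dual}

In this section we prove Theorem~\ref{main2}. The lamination will have two components. Each can carry at most a certain amount of energy, and whether it does so depends on how $\log p$ is placed among the Fibonacci numbers.

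\subsection{The surface}
Let $\theta=(\sqrt5-1)/2$, and let $F_k$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. Put
\[
\epsilon_k=F_k\theta-F_{k-1}=(-1)^{k-1}\theta^k .
\]
For $i=1,2$ let $\Lambda_i=\Z(i,\theta)+\Z(0,1)$ and $\Sigma_i=\R^2/\Lambda_i$. Let $\Gamma_i\subset\Sigma_i$ be the image of the $x$-axis, with parameter $s$. Slit both tori along $|s|\le1/2$ and glue them crosswise. The result is a translation surface $\Sigma$ of genus two, on which $x$ is defined modulo $1$. Its vertical foliation consists of two cylinders of width one. Its horizontal foliation has two minimal components and critical graph $\Gamma_1\cup\Gamma_2$.

Calderon and Farre \cite[Theorem D and Proposition 5.10]{CF} show that the vertical foliation of such a surface is the orthogeodesic foliation of its horizontal lamination, for a unique hyperbolic metric. Farre, Landesberg and Minsky \cite[Theorem 5.3 and its proof]{FLM} use this to construct best Lipschitz maps to the circle. We need the following form of their results.

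\emph{There are a closed hyperbolic surface $M$, a geodesic lamination $\lambda=\lambda_1\sqcup\lambda_2$, and a homotopy equivalence $D:M\to\Sigma$ as follows. The map $D$ sends the leaves of $\lambda_i$ isometrically to the horizontal lines of $\Sigma_i$. It collapses the segments of nearest point projection to $\lambda$. It identifies the spine of $M\setminus\lambda$, that is, the set of points with more than one nearest point on $\lambda$, with $\Gamma_1\cup\Gamma_2$, respecting the two sides of each edge. The map $f=x\circ D:M\to\R/\Z$ is $1$-Lipschitz.}

Let $\rho$ be the class of $f$, and put $r=d(\cdot,\lambda)$. Cutting $M\setminus\lambda$ along the spine leaves four strips, one for each side of each $\Gamma_i$. In Fermi coordinates along its boundary leaf, a strip is $\{s\in\R,\ 0<r<R(s)\}$, and
\[
g=dr^2+\cosh^2r\,ds^2,\qquad df=ds,\qquad |df|=1/\cosh r .
\]
For $|s|>1/2$ the spine bisects a spike between the two boundary leaves of $\lambda_i$. So $\tanh R(s)$ is a constant multiple of $e^{-|s|}$ on each end. Consequently, for small $r$, the set $\{s:R(s)>r\}$ is an interval $(s_-(r),s_+(r))$ with
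\begin{equation}\label{ends}
s_\pm(r)=\pm\log(1/r)+O(1).
\end{equation}
The lamination has Hausdorff dimension one \cite{BS}. So it has zero area, and it meets the orthogeodesic leaves in sets of zero length.

Let $N_i=\{d(\cdot,\lambda_i)<r_0\}$, where $r_0$ is small. Then $N_1\cap N_2=\emptyset$, and $D$ maps $N_i$ into the closure of the slit torus $\Sigma_i$. Write
\[
E(p)=\int_M|du_p|^p*1,\qquad E_i(p)=\int_{N_i}|du_p|^p*1,\qquad A(p)=\sqrt{\frac{2\pi}p}\,\log p .
\]
By \eqref{ends} and Laplace's method, each strip contributes
\[
\iint\cosh^{1-p}r\,ds\,dr=(\log p+O(1))\sqrt{\pi/2p}
\]
to the $p$-energy of $f$. Therefore
\begin{equation}\label{upper}
E(p)\le\int_M|df|^p*1=(2+o(1))A(p).
\end{equation}
We shall use the two sequences of exponents
\[
p_{i,k}=\sqrt{iF_k}\;e^{iF_k},\qquad i=1,2 .
\]

\subsection{The lower bound}

\begin{lemma}\label{lower}
The best Lipschitz constant is $L=1$, and $E_i(p)\ge(1-o(1))A(p)$ along $p=p_{i,k}$.
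\end{lemma}

\begin{proof}
Put $\ell_0=iF_k$ and $T=\ell_0/2$. Since $(\ell_0,\epsilon_k)\in\Lambda_i$, the segment $|s|\le T$ of $\Gamma_i$ is closed up by the vertical segment from $(T,0)$ to $(T,\epsilon_k)$. The latter meets $\Gamma_i$ at points $s=T-in$, at most once for each $n\in\Z$. At an interior crossing $0<|n\theta-l|<|\epsilon_k|$ for some integer $l$. By the best approximation property of the convergents of $\theta$, this forces $|n|\ge F_{k+1}$, and so $|s|>T$. Following one side of the slit, we obtain a simple closed curve in $\Sigma$. Let $\gamma$ be the corresponding simple closed geodesic in $M$ and $\ell$ its length. Then $\rho(\gamma)=\ell_0\le\ell$.

The class of $\gamma$ is represented by the arc $|s|\le T$ of a boundary leaf $\beta$, followed by an orthogeodesic arc. By the above, the second arc has length
\[
\delta\le C\sum_{j\ge0}e^{-T-j}\le Ce^{-T}.
\]
Work in the universal cover, with $f(\beta(s))=s$. Let $P$ be the far end of the second arc, and let $(s_P,r_P)$ be its Fermi coordinates along $\beta$. Then $f(P)=T$ and $|r_P|\le\delta$. Since $f$ is $1$-Lipschitz,
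\[
s_P+1-T\le d(\beta(s_P+1),P)\le1+C\delta^2 .
\]
Hence $d(\beta(0),P)\le s_P+C\delta^2\le T+C'\delta^2$. From $P$, a leaf segment of length $T$ leads to the image of $\beta(0)$ under the deck transformation of $\gamma$. Thus
\begin{equation}\label{defect}
\ell_0\le\ell\le\ell_0+Ce^{-\ell_0}.
\end{equation}
In particular $L=1$. Also $\int_\gamma(1-1/\cosh r)\le\ell-\ell_0\to0$, so $\max_\gamma r\to0$. By its homology class, $\gamma$ lies near $\lambda_i$.

The collar lemma \cite[Theorem 4.1.1]{Bu} gives an embedded collar about $\gamma$ of half-width $\operatorname{arcsinh}(1/\sinh(\ell/2))$. For large $k$, the smaller collar of half-width $b=e^{-\ell_0/2}$ is therefore embedded and contained in $N_i$. The parallel curve at distance $y$ from $\gamma$ has length $\ell\cosh y$, and $du_p$ has integral $\ell_0$ over it. By H\"older's inequality on these curves,
\[
E_i(p)\ge\ell_0\Big(\frac{\ell_0}\ell\Big)^{p-1}\int_{-b}^b\cosh^{1-p}y\,dy .
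\]
For $p=\sqrt{\ell_0}\,e^{\ell_0}$, \eqref{defect} gives $(\ell_0/\ell)^{p-1}\to1$. Moreover $b\sqrt p\to\infty$ and $\ell_0/\log p\to1$. So the right side is $(1-o(1))A(p)$.
\end{proof}

\subsection{An improved upper bound}
In this subsection $p=p_{2,k}$, $F=F_k$ and
\[
T=\tfrac12\log p=F+O(\log F).
\]
We improve $f$ near $\lambda_1$. Give a Lipschitz path $\sigma$ in $M$ the length
\[
\int\big(p|\sigma'|^2-(p-1)|(f\circ\sigma)'|^2\big)^{1/2},
\]
and let $d_p$ be the resulting distance. In a closed strip the length element is given by
\begin{equation}\label{aniso}
p\,dr^2+(1+p\sinh^2r)\,ds^2 .
\end{equation}
The $d_p$-length of any path bounds the variation of $f$ along it, and also $\sqrt p$ times the variation of $r$. Let $P_\pm$ be the points $s=\pm T$ on one boundary leaf of $\lambda_1$.

\begin{lemma}\label{far}
For large $k$, $d_p(P_+,P_-)\ge F/10$.
\end{lemma}

\begin{proof}
Suppose a path from $P_+$ to $P_-$ has $d_p$-length less than $F/10$. Along it $r\le Fe^{-T}$. So it stays in $N_1$ and avoids the part $|s|\le T'$ of the spine, where $T'=T-\log F-C=F-o(F)$.

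Its image under $D$ lifts to a path in $\R^2$ from $(T,0)$ to $(-T,0)+(n,y)$, for some $(n,y)\in\Lambda_1$. This path stays in the band $|x-T|\le F/10$. It does not pass from one side to the other of any $\Lambda_1$-translate of $[-T',T']\times\{0\}$.

Recall that $F_{k+1}/F\to1.618\ldots$ and $F_{k+2}/F\to2.618\ldots$. The translates centered at $(F_k,\epsilon_k)$ and $(F_{k+1},\epsilon_{k+1})$ therefore cut across the whole band, one above and one below the starting point. Hence $y$ lies in the closed interval between $\epsilon_k$ and $\epsilon_{k+1}$. Also $|n-2T|\le F/10$, so $F_{k+1}<n<F_{k+2}$.

The two centers form a basis of $\Lambda_1$, so
\[
(n,y)=a(F_k,\epsilon_k)+b(F_{k+1},\epsilon_{k+1}),\qquad a,b\in\Z .
\]
Since $n<F_{k+2}$, we cannot have both $a\ge1$ and $b\ge1$. If $b\le0$, then $a\ge2$ and $y$ lies strictly beyond $\epsilon_k$. If $a\le0$, then $b\ge2$ and $y$ lies strictly beyond $\epsilon_{k+1}$. Each case is a contradiction.
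\end{proof}

\begin{lemma}\label{gain}
There is $\eta\in(0,1)$ such that $E(p)\le(2-\eta)A(p)$ for $p=p_{2,k}$ and all large $k$.
\end{lemma}

\begin{proof}
Let $\varphi=\min(d_p(P_-,\cdot),F/10)$. This is a Lipschitz function on $M$, and it is constant on $N_2$ for large $k$. In the strips, \eqref{aniso} gives
\[
|\varphi_r|\le\sqrt p,\qquad|\varphi_s|\le1+C\sqrt p\,r .
\]
For $0<t\le1$ consider the competitor $f_t=f-t\varphi/p$. Since $r$ is bounded on $M$,
\[
|df_t|^2=\frac{(1-t\varphi_s/p)^2}{\cosh^2r}+\frac{t^2\varphi_r^2}{p^2}
\le\frac{1-2t\varphi_s/p+Ct^2/p}{\cosh^2r}.
\]
Thus $|df_t|^p\le e^{Ct^2-t\varphi_s}\cosh^{-p}r$. Summing over the four strips,
\begin{equation}\label{expand}
E(p)\le e^{Ct^2}\sum\iint\big(1-t\varphi_s+t^2\varphi_s^2e^{|\varphi_s|}\big)\cosh^{1-p}r\,ds\,dr .
\end{equation}
The first term gives $(2+o(1))A(p)$. The third gives at most $Ct^2A(p)$, by \eqref{ends} and the bound $\cosh^{1-p}r\le e^{-pr^2/C}$. In the second, the region $r\ge r_0$ contributes an exponentially small amount, and $N_2$ contributes nothing.

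For $r<r_0$, the points $(s_\pm(r),r)$ on the spine are common to the two strips of $\lambda_1$. Descend from them to the leaf through $P_\pm$, and then move along that leaf. By \eqref{ends} and \eqref{aniso}, their $d_p$-distance from $P_\pm$ is $O(1+\sqrt p\,r+|\log(\sqrt p\,r)|)$. Lemma~\ref{far} now gives, in either strip,
\[
\int_{s_-(r)}^{s_+(r)}\varphi_s\,ds=\frac F{10}+O\big(1+\sqrt p\,r+|\log(\sqrt p\,r)|\big).
\]
Integrate against $\cosh^{1-p}r\,dr$ and add the two strips. The result is
\[
(1+o(1))\frac F{10}\sqrt{\frac{2\pi}p}=\Big(\frac1{20}+o(1)\Big)A(p).
\]
So \eqref{expand} becomes $E(p)\le e^{Ct^2}(2-t/20+Ct^2+o(1))A(p)$. Now fix $t$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
Since $E(p)^{1/p}\to1$, H\"older's inequality and \eqref{dual} give, for every measurable $U\subset M$,
\begin{equation}\label{mass}
\int_U|dv_q|*1\le\frac1{E(p)}\int_U|du_p|^p*1+o(1).
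\end{equation}
As $dv_q$ is closed, $\int_Mdf\wedge dv_q=\int_Mdu_p\wedge dv_q=1$. Moreover $|df|\le1$ on $M$, and $|df|\le1/\cosh r_0$ outside $N_1\cup N_2$. Apply \eqref{mass} to $N_1$, $N_2$ and the rest of $M$, and add. We conclude that the rest of $M$ carries a vanishing proportion of the energy and of the mass of $dv_q$, and that
\[
\int_{N_i}df\wedge dv_q=\frac{E_i(p)}{E(p)}+o(1).
\]
Let $\rho_2$ be the cohomology class which equals $\rho$ on $H_1(\Sigma_2)$ and vanishes on $H_1(\Sigma_1)$. For small $r_0$, it has a bounded closed representative equal to $df$ on $N_2$ and to $0$ on $N_1$. Hence
\[
\langle\rho_2\smile\alpha_q,[M]\rangle=\frac{E_2(p)}{E(p)}+o(1).
\]
Along $p_{1,k}$, Lemma~\ref{lower} and \eqref{upper} give $E_1/E\ge1/2-o(1)$. So the upper limit of this pairing is at most $1/2$. Along $p_{2,k}$, Lemmas~\ref{lower} and~\ref{gain} show that its lower limit is at least $1/(2-\eta)>1/2$. Thus $\alpha_q$ does not converge.

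By \cite[Theorems 1.2 and 1.3]{DU}, each of the two sequences has a subsequence along which $v_q$ converges to a least gradient map, defining a transverse measure on $\lambda_u$. The classes of these two measures are different. \qed

\section{Metrics of finite smoothness}\label{sec:rough}

In this section we prove Theorem~\ref{main3}. The construction uses Whitney's function, as do Mather's examples of Aubry sets \cite{Ma}.

Let $d=k+2$. By \cite{Wh}, there are an arc $Y\subset\T^d$ and a function $W\in C^{k+1}(\T^d)$ whose derivatives of orders $1,\dots,k+1$ vanish on $Y$, although $W(a)\ne W(b)$ for some $a,b\in Y$. Put $V=2|dW|^2+V_0$, where $V_0\ge0$ is smooth and vanishes exactly on $Y$. After scaling, $V\le1/2$.

Given a $C^k$ one-form $\omega$ on $\T^d$, define a $C^k$ metric on $S^1\times\T^d$ by its norm on covectors:
\[
|c\,d\vartheta+\xi|^2=(1-V)c^2+|\xi-c\,\omega|^2 .
\]
Take $\rho=[d\vartheta]$. By uniqueness and rotational symmetry, $u_p=\vartheta+\varphi_p$, where $\varphi_p$ is a function on $\T^d$ minimizing
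\[
J_p(\varphi)=\int_{\T^d}\big(1-V+|d\varphi-\omega|^2\big)^{p/2}d\mu,\qquad d\mu=(1-V)^{-1/2}dy .
\]
Write $\Delta_p(\omega)=\varphi_p(b)-\varphi_p(a)$. For fixed $p>d$ this depends continuously on $\omega\in C^0$, by compactness and the uniqueness of the minimizer up to a constant.

\begin{lemma}\label{select}
Let $\omega=\chi\,dW$, where $\chi$ is smooth, $0\le\chi\le1$, and $\chi$ equals a constant $j\in\{0,1\}$ near $Y$. Then $\Delta_p(\omega)\to j\,(W(b)-W(a))$ as $p\to\infty$.
\end{lemma}

\begin{proof}
The quantity $|j\,dW-\omega|^2$ vanishes near $Y$ and is at most $V/2$ everywhere. So for some $c>0$,
\[
J_p(\varphi_p)\le J_p(jW)\le\int(1-V)^{p/2}d\mu+Ce^{-cp}.
\]
By convexity,
\[
\int(1-V)^{p/2-1}|d\varphi_p-\omega|^2d\mu\le Ce^{-cp}.
\]
On the $10/p$-neighborhood of $Y$ we have $V\le C/p$. Hence $d(\varphi_p-jW)$ is exponentially small in $L^2$ there.

Since $Y$ is connected, $a$ and $b$ are joined by a chain of $O(p^d)$ points of $Y$ with steps at most $3/p$. By the Poincar\'e inequality along this chain, the means of $\varphi_p-jW$ over $B_{1/p}(a)$ and $B_{1/p}(b)$ differ by $o(1)$. The functions $\varphi_p$ are uniformly H\"older continuous, and the lemma follows.
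\end{proof}

Let $\zeta_\delta$ be a standard cutoff, equal to $1$ near $Y$ and supported within distance $\delta$ of $Y$, with derivatives of order $i$ bounded by $C_i\delta^{-i}$. Since $dW$ vanishes to order $k$ on $Y$, we have $\|\zeta_\delta\,dW\|_{C^k}\to0$ as $\delta\to0$.

Put $\chi_0=0$ and $\chi_{j+1}=\chi_j+(-1)^j\zeta_{\delta_j}$, where $\delta_j$ is so small that $\chi_j$ is constant on the support of $\zeta_{\delta_j}$. Near $Y$, the function $\chi_j$ is alternately $0$ and $1$. Given $\chi_j$, first choose $p_j>j+d$ so that $\Delta_{p_j}(\chi_jdW)$ is within $2^{-j}$ of the limit in Lemma~\ref{select}. Then choose $\delta_j$ so small that $\|\zeta_{\delta_j}dW\|_{C^k}\le2^{-j}$, and so that passing to $\chi_{j+1}$ changes each of $\Delta_{p_0},\dots,\Delta_{p_j}$ by at most $2^{-j}$.

The forms $\chi_jdW$ converge in $C^k$ to a form $\omega$. The numbers $\Delta_{p_j}(\omega)$ tend to $0$ for even $j$ and to $W(b)-W(a)\neq0$ for odd $j$. This proves Theorem~\ref{main3}. \qed

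\section{Open problems}\label{sec:open}

\begin{problem}
Does $u_p$ converge for every $C^\infty$ metric in dimension at least four?
\end{problem}

Sections~\ref{sec:limits} and~\ref{sec:cal} apply in this generality. What is missing is a substitute for Section~\ref{sec:sard}. This is closely related to Mather's problem on the total disconnectedness of the Mather quotient, for which see \cite{FFR}.

\begin{problem}
On a hyperbolic surface, describe the set of limit points of $dv_q$.
\end{problem}

Section~\ref{sec:dual} suggests that the answer depends on the train tracks which approximate $\lambda_u$ at the scale $p^{-1/2}$.

\begin{thebibliography}{FLM}
\bibitem[AS]{AS} S. Armstrong and C. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. PDE 37 (2010).
\bibitem[Ba1]{Ba1} A. Backus, \emph{An $\infty$-Laplacian for differential forms, and calibrated laminations}, arXiv:2404.02215.
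\bibitem[Ba2]{Ba2} A. Backus, \emph{The canonical lamination calibrated by a cohomology class}, arXiv:2412.00255.
\bibitem[BS]{BS} J. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology 24 (1985).
\bibitem[Bo]{Bo} R. Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. 94 (1972).
\bibitem[Bu]{Bu} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.
\bibitem[CF]{CF} A. Calderon and J. Farre, \emph{Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow}, Geom. Topol. 28 (2024); arXiv:2102.13124.
\bibitem[CEG]{CEG} M. Crandall, L. C. Evans and R. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. PDE 13 (2001).
\bibitem[DU]{DU} G. Daskalopoulos and K. Uhlenbeck, \emph{Transverse measures and best Lipschitz and least gradient maps}, arXiv:2010.06551.
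\bibitem[Ev]{Ev} L. C. Evans, \emph{Some new PDE methods for weak KAM theory}, Calc. Var. PDE 17 (2003).
\bibitem[FLM]{FLM} J. Farre, O. Landesberg and Y. Minsky, \emph{Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps}, arXiv:2306.14296.
\bibitem[FFR]{FFR} A. Fathi, A. Figalli and L. Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009).
\bibitem[FS]{FS} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004).
\bibitem[GK]{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).
\bibitem[Ma]{Ma} J. Mather, \emph{Examples of Aubry sets}, Ergodic Theory Dynam. Systems 24 (2004).
\bibitem[Th]{Th} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.
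\bibitem[TY]{TY} H. V. Tran and Y. Yu, \emph{$L^\infty$ variational approximation of the Aubry set}, arXiv:2609.01557.
\bibitem[Wh]{Wh} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935).
\end{thebibliography}

\end{document}
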